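\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M^+(\partial\Omega)}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{\bf An elementary approach to boundary measure data for elliptic viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\medskip

\noindent{\small{\bf Abstract} Nguyen Phuoc and V\'eron proved that $-\Delta u+g(|\nabla u|)=0$ has a maximal solution for every positive bounded boundary measure $\mu$, and that solutions are stable under weak convergence of $\mu$, provided $g$ is nondecreasing and $\int_1^\infty g(s)s^{-(2N+1)/N}ds<\infty$. We give an elementary proof. One sequence of strict supersolutions, with the domain and the measure kept fixed, gives existence and maximality together. Compactness comes from a pointwise bound on the gradient in terms of the Poisson integral of $\mu$. No estimate of the Green or Poisson kernel is used, and $g$ need only be continuous.}

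\section{Introduction}

Consider a bounded $C^2$ domain $\Omega\subset\RR^N$, $N\geq2$, and a continuous nondecreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. This note concerns the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta u+g(|\nabla u|)&=0&&\text{in }\Omega,\\
u&=\mu&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\mu$ lies in the cone $\MM$ of nonnegative bounded Borel measures on $\partial\Omega$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $L^1_d(\Omega)=L^1(\Omega;d(x)dx)$, and let $\bf n$ be the outer unit normal. A {\it solution} of \eqref{P} is a function $u\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$ with $g(|\nabla u|)\in L^1_d(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\big(-u\Delta\zeta+g(|\nabla u|)\zeta\big)dx=-\int_{\partial\Omega}\frac{\partial\zeta}{\partial\bf n}\,d\mu\qquad\forall\zeta\in X,
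\end{equation}
where $X=\{\zeta\in C^1(\overline\Omega):\zeta|_{\partial\Omega}=0,\ \Delta\zeta\in L^\infty(\Omega)\}$. We always assume the subcriticality condition
\begin{equation}\label{sub}
\int_1^\infty g(s)s^{-1-q_c}ds<\infty,\qquad q_c=\frac{N+1}{N}.
\end{equation}

Let $\PP$ and $\GG$ be the Poisson and Green operators of $\Omega$, and put $|E|_d=\int_Ed(x)dx$. For $p>1$, the Marcinkiewicz space $M^p(\Omega)$ consists of the measurable $v$ with $\sup_{s>0}s^p|\{|v|>s\}|<\infty$, and $M^p_d(\Omega)$ is defined likewise with $|\cdot|_d$. Our aim is a simple proof of the main existence theorem of Nguyen Phuoc and V\'eron \cite[Theorems 1.1 and 2.2]{NV}, in the following form.

\begin{theorem}\label{main}
Let $g$ satisfy \eqref{sub} and let $\mu\in\MM$.\smallskip

\noindent(i) Problem \eqref{P} has a nonnegative solution $\overline u_\mu$ which lies above every other solution. If $\mu\neq0$ then $\overline u_\mu\not\equiv0$, and if moreover $g$ is locally Lipschitz on $[0,\infty)$ then $\overline u_\mu>0$ in $\Omega$.\smallskip

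\noindent(ii) Every nonnegative solution $u$ belongs to $C^1(\Omega)\cap M^{\frac N{N-1}}(\Omega)$, has $|\nabla u|\in M_d^{q_c}(\Omega)$, and satisfies
\begin{equation}\label{grad}
|\nabla u|\leq C\,\frac{1+\PP[\mu]}{d}\qquad\text{in }\Omega,
\end{equation}
where $C$ depends only on $\Omega$, $g$ and an upper bound for $\norm\mu=\mu(\partial\Omega)$.\smallskip

\noindent(iii) Let $\mu_n\to\mu$ weakly in $\MM$, and let $u_n$ be nonnegative solutions with data $\mu_n$. Along a subsequence, $u_n$ converges in $L^1(\Omega)$ and in $C^1_{loc}(\Omega)$ to a solution $u$ of \eqref{P}, and $g(|\nabla u_n|)\to g(|\nabla u|)$ in $L^1_d(\Omega)$.
\end{theorem}

The proof in \cite{NV} is given for locally Lipschitz $g$. When $g$ is only continuous, strict positivity can fail; see the remark ending Section 3. The setting of \cite{NV} is that of nonnegative solutions, but the stability statement there does not repeat the sign condition. To cover that reading too, we prove the following in the Appendix. It is not used for Theorem \ref{main}.

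\begin{proposition}\label{sign}
If $g$ is locally Lipschitz on $[0,\infty)$ and satisfies \eqref{sub}, every solution of \eqref{P} with $\mu\in\MM$ is nonnegative.
\end{proposition}

The argument of \cite{NV} extends the method of Gmira and V\'eron \cite{GV} for absorption terms depending on $u$. It has three parts.\smallskip

- The measure is smoothed, and the resulting quasilinear problems are solved by a theorem of Kazdan and Kramer \cite{KK}.\smallskip

- The limit is taken by means of weighted Marcinkiewicz estimates for $\nabla\GG$ and $\nabla\PP$ (see \cite{BV}), which rest on pointwise bounds for the kernels.\smallskip

- The maximal solution requires a second approximation, on the domains $\{d>\delta\}$, with linear estimates uniform in $\delta$ and test functions depending on $\delta$.\smallskip

\noindent The first two parts reappear in the work of Marcus and Nguyen \cite[Theorem A]{MN} on terms depending on $u$ and $\nabla u$. Gkikas and Nguyen \cite[Theorem B]{GN} obtain existence for continuous $g$ in the presence of a Hardy potential. They use subdomains, truncation and Schauder's theorem, and again pass to the limit through Marcinkiewicz estimates for the gradients of the kernels.\medskip

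Two observations replace all three parts. The first is that the bounded nonlinearity $\min\{g,n\}-\frac1n$ produces a {\it strict} supersolution $u_n$ for which $\PP[\mu]-u_n$ vanishes {\it continuously} on $\partial\Omega$, however singular $\mu$ is. Looking at an interior maximum then shows that $u_n$ lies above $0$ and above every solution. The second is that the bound $0\leq u_n\leq1+\PP[\mu]$ already implies \eqref{grad}, by scaling and interior regularity. The only boundary estimate left to prove is $\int_{\{d<t\}}\PP[\mu]dx\leq Ct$, and one explicit test function gives it.

Several ingredients are borrowed. Brezis, Marcus and Ponce \cite{BMP} truncate an absorption term $g(u)$ to reach the largest subsolution. Schauder's theorem is applied to bounded gradient terms in \cite{CV,GN}. Gradient bounds by rescaling balls of radius comparable to $d$ are standard and occur in \cite[Section 2]{MN}, and a bootstrap for interior regularity is in \cite[Lemma 3.1]{MN0}. Condition \eqref{sub} is combined with a bound on a distribution function as in \cite{GV,NV}. The results of \cite{NV} on boundary traces and singularities are not treated here.

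\section{A priori estimates}

We set $\Omega_t=\{x\in\Omega:d(x)<t\}$ and $B^x=B_{d(x)/2}(x)$. Constants denoted by $c$ depend only on $\Omega$. Put
$$\varepsilon(\lambda)=\int_\lambda^\infty g(s)s^{-1-q_c}ds,$$
so that $\varepsilon(\lambda)\to0$ as $\lambda\to\infty$. Monotonicity of $g$ gives $g(s)\leq q_c\,\varepsilon(s)s^{q_c}$, and hence
\begin{equation}\label{growth}
g(s)\leq C(1+s^{q_c})\qquad\forall s\geq0.
\end{equation}

\subsection{The linear equation}

We use three classical facts about the Laplacian.\smallskip

\noindent{\bf(L1)} For $F\in L^1_d(\Omega)$ and $\mu\in\MM$, the function $V=\PP[\mu]+\GG[F]$ is the only element of $L^1(\Omega)$ such that
\begin{equation}\label{lin}
-\int_\Omega V\Delta\zeta\,dx=\int_\Omega F\zeta\,dx-\int_{\partial\Omega}\frac{\partial\zeta}{\partial\bf n}\,d\mu\qquad\forall\zeta\in X
\end{equation}
(see \cite[Section 2]{V}). Thus \eqref{weak} means $u=\PP[\mu]-\GG[g(|\nabla u|)]$, and every solution satisfies $u\leq\PP[\mu]$.\smallskip

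\noindent{\bf(L2)} $\GG$ is bounded from $L^\infty(\Omega)$ to $C^{1,1/2}(\overline\Omega)$, with values in $X$ \cite[Theorem 9.15, Lemma 9.17]{GT}. In particular $\xi=\GG[1]$ satisfies $0\leq\xi\leq cd$. By Hopf's lemma, $\nabla\xi\neq0$ on $\partial\Omega$.\smallskip

\noindent{\bf(L3)} Fix $\kappa=\kappa(N)\in(q_c,\frac N{N-1})$. For concentric balls $B'\Subset B$ and $v\in L^1(B)$,
\begin{align}
\norm{\nabla v}_{L^\kappa(B')}&\leq C\big(\norm v_{L^1(B)}+\norm F_{L^1(B)}\big)&&\text{if }-\Delta v\leq F,\label{int1}\\
\norm{\nabla v}_{L^{\kappa p}(B')}+\norm v_{W^{2,p}(B')}&\leq C\big(\norm v_{L^1(B)}+\norm{\Delta v}_{L^p(B)}\big)&&\text{if }1<p<\infty,\label{int2}
\end{align}
with $C$ depending on $N$, $p$ and the radii. Indeed, $v$ is locally a harmonic function plus the Newtonian potential of $\Delta v$. One applies Young's inequality, as $|x|^{1-N}\in L^\kappa_{loc}$, and the Calder\'on-Zygmund inequality \cite[Theorem 9.9]{GT}. In \eqref{int1}, $\Delta v+F$ is a nonnegative measure, whose mass on an intermediate ball is bounded by testing with a cut-off function.

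\begin{lemma}\label{strip}
Let $V=\PP[\mu]+\GG[F]$ with $\mu\in\MM$ and $0\leq F\in L^1_d(\Omega)$, and put $m=\norm\mu+\norm F_{L^1_d}$. For all $t>0$ and $x\in\Omega$,
$$\int_{\Omega_t}V\,dy\leq cmt,\qquad\frac1{|B^x|}\int_{B^x}V\,dy\leq cm\,d(x)^{1-N}.$$
\end{lemma}

\begin{proof}
The function $\zeta=t(1-e^{-\xi/t})\in X$ satisfies $0\leq\zeta\leq cd$, $|\nabla\zeta|\leq c$ and
$$-\Delta\zeta=t^{-1}e^{-\xi/t}\big(t+|\nabla\xi|^2\big)>0.$$
In $\Omega_t$ we have $\xi/t\leq c$ and $t+|\nabla\xi|^2\geq\min_{\overline\Omega}(d+|\nabla\xi|^2)>0$, so $-\Delta\zeta\geq1/(ct)$ there. Now \eqref{lin} gives the first inequality. The second follows because $B^x\subset\Omega_{2d(x)}$.
\end{proof}

\subsection{Gradient estimates}

We consider functions $u\in W^{1,1}_{loc}(\Omega)$ such that
\begin{equation}\label{ineq}
\Delta u\in L^1_{loc}(\Omega),\qquad-1\leq\Delta u\leq g(|\nabla u|)\quad\text{a.e. in }\Omega.
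\end{equation}

\begin{lemma}\label{interior}
Let $u$ satisfy \eqref{ineq}, and let $H:\Omega\to[1,\infty)$ and $A>0$ be such that
$$\frac1{|B^x|}\int_{B^x}|u|\,dy\leq H(x)\leq A\,d(x)^{1-N}\qquad\forall x\in\Omega.$$
Then $u\in W^{2,2N}_{loc}(\Omega)\subset C^{1,1/2}_{loc}(\Omega)$ and $|\nabla u|\leq CH/d$, where $C=C(\Omega,g,A)$. The $C^{1,1/2}$ norm of $u$ on a compact subset of $\Omega$ is bounded in terms of that set, $\Omega$, $g$ and $A$.
\end{lemma}

\begin{proof}
Fix $x$, put $r=d(x)/2$ and $U(y)=u(x+ry)/H(x)$ for $y\in B_1$. Then $\norm U_{L^1(B_1)}\leq|B_1|$, and \eqref{growth} gives
\begin{equation}\label{scaled}
-r^2\leq\Delta U\leq Cr^2+C\big(r^{N-1}H(x)\big)^{\frac1N}|\nabla U|^{q_c}\leq C\big(1+|\nabla U|^{q_c}\big).
\end{equation}
Let $\theta=\kappa/q_c>1$. By \eqref{int1} and \eqref{scaled}, $\Delta U$ is bounded in $L^\theta_{loc}(B_1)$. By \eqref{int2} and \eqref{scaled}, a bound for $\Delta U$ in $L^p_{loc}(B_1)$ gives one in $L^{\theta p}_{loc}(B_1)$. After finitely many steps $p\geq2N$. So $U$ is bounded in $W^{2,2N}(B_{1/2})\subset C^{1,1/2}(\overline B_{1/2})$ by a constant $C(\Omega,g,A)$. Scaling back proves the lemma.
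\end{proof}

Any solution of \eqref{P}, whatever its sign, satisfies $|u|\leq\PP[\mu]+\GG[g(|\nabla u|)]$. By Lemma \ref{strip} we may take $H=Ad^{1-N}$ with $A$ large. Therefore
\begin{equation}\label{reg}
u\in W^{2,2N}_{loc}(\Omega)\subset C^1(\Omega),\qquad|\nabla u|\leq Kd^{-N}\quad\text{for some }K=K(u).
\end{equation}

\begin{lemma}\label{tail}
Let $\phi$ be measurable, with $0\leq\phi\leq Kd^{-N}$ and $\int_{\Omega_t}\phi\,d(x)dx\leq mt$ for all $t>0$. Then, for all $s,\lambda>0$,
$$|\{\phi>s\}|_d\leq K^{\frac1N}m\,s^{-q_c},\qquad\int_{\{\phi>\lambda\}}g(\phi)\,d(x)dx\leq cK^{\frac1N}m\,\varepsilon(\lambda).$$
\end{lemma}

\begin{proof}
We have $\{\phi>s\}\subset\Omega_t$ for $t=(K/s)^{1/N}$, so $|\{\phi>s\}|_d\leq mt/s$. This is the first inequality. Since $g(\tau)\ln2\leq\int_\tau^{2\tau}g(s)\frac{ds}s$, Fubini's theorem gives
$$\ln2\int_{\{\phi>\lambda\}}g(\phi)\,d(x)dx\leq\int_\lambda^\infty g(s)\,|\{\phi>s/2\}|_d\,\frac{ds}s,$$
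and the second follows.
\end{proof}

\begin{proposition}\label{apriori}
Let $u$ satisfy \eqref{ineq} and $0\leq u\leq1+\PP[\mu]$, where $\mu\in\MM$. Then $u$ has all the properties listed in Theorem \ref{main}(ii), and
\begin{equation}\label{small}
\int_{\Omega_t}\big(1+u+g(|\nabla u|)d(x)\big)dx\leq C(1+g(\lambda))t+C\varepsilon(\lambda)\qquad\forall t,\lambda>0.
\end{equation}
The constant $C$ and the local $C^{1,1/2}$ bounds for $u$ depend on $u$ and $\mu$ only through an upper bound for $\norm\mu$.
\end{proposition}

\begin{proof}
The harmonic function $H=1+\PP[\mu]=\PP[dS+\mu]$ equals at $x$ its mean over $B^x$. So Lemma \ref{strip} gives
$$\int_{\Omega_t}H\,dx\leq Ct,\qquad H\leq Cd^{1-N}.$$
Lemma \ref{interior} yields \eqref{grad} and the local bounds. Hence Lemma \ref{tail} applies to $\phi=|\nabla u|$. It gives $|\nabla u|\in M^{q_c}_d(\Omega)$, and also \eqref{small} when we split $\Omega_t$ according to whether $|\nabla u|\leq\lambda$. Finally $\{u>s\}\subset\Omega_t$ for $t=(C/s)^{1/(N-1)}$, so $|\{u>s\}|\leq Ct/s\leq Cs^{-N/(N-1)}$.
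\end{proof}

\section{The Dirichlet problem}

\subsection{Stability}

We let the nonlinearity vary with the measure, so that one passage to the limit serves for both stability and existence.

\begin{proposition}\label{compact}
Let $g_n$ be continuous functions on $[0,\infty)$ with $-1\leq g_n\leq g$ and $g_n\to g$ locally uniformly. Let $\mu_n\to\mu$ weakly in $\MM$. Suppose that $u_n$ solves \eqref{P} with $(g_n,\mu_n)$ in place of $(g,\mu)$ and that $0\leq u_n\leq1+\PP[\mu_n]$. Along a subsequence, $u_n$ converges in $C^1_{loc}(\Omega)$ and in $L^1(\Omega)$ to a solution $u$ of \eqref{P}, and $g_n(|\nabla u_n|)\to g(|\nabla u|)$ in $L^1_d(\Omega)$.
\end{proposition}

\begin{proof}
The masses $\norm{\mu_n}$ are bounded, so Proposition \ref{apriori} holds uniformly in $n$. By Ascoli's theorem a subsequence converges in $C^1_{loc}(\Omega)$ to some $u$, which satisfies \eqref{small} by Fatou's lemma. On each compact set $\Omega\setminus\Omega_t$, both $u_n\to u$ and $g_n(|\nabla u_n|)\to g(|\nabla u|)$ uniformly. As $|g_n|\leq1+g$, estimate \eqref{small} makes the contribution of $\Omega_t$ uniformly small if we take $\lambda$ large and then $t$ small. This proves convergence in $L^1(\Omega)$ and in $L^1_d(\Omega)$ respectively. Each $\zeta\in X$ satisfies $|\zeta|\leq Cd$, so we can pass to the limit in \eqref{weak}.
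\end{proof}

\subsection{The maximal solution}

The classical comparison with a strict supersolution requires no Lipschitz condition on $g$.

\begin{lemma}\label{comp}
Let $v,w\in C^1(\Omega)$ have continuous distributional Laplacians, with $\Delta v\geq g(|\nabla v|)$ and $\Delta w<g(|\nabla w|)$ in $\Omega$. If $\limsup_{d(x)\to0}(v-w)(x)\leq0$, then $v\leq w$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $v-w$ attains its maximum at some $x_0\in\Omega$. There $\nabla v=\nabla w$, so $\Delta(v-w)>0$ in a ball around $x_0$. In this ball $v-w$ is subharmonic with an interior maximum, hence constant. This contradicts $\Delta(v-w)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every nonnegative solution lies between $0$ and the Poisson integral of its data. So (ii) follows from Proposition \ref{apriori}, and (iii) from Proposition \ref{compact} with $g_n=g$. To prove (i), set
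$$h=\PP[\mu],\qquad g_n=\min\{g,n\}-\frac1n.$$

\noindent{\it Step 1: Strict supersolutions.} The function $g_n$ is bounded and uniformly continuous. By (L2), the map
$$w\longmapsto\GG\big[g_n(|\nabla h-\nabla w|)\big]$$
is continuous from $C^1(\overline\Omega)$ to itself and has relatively compact range. Schauder's theorem \cite[Corollary 11.2]{GT} gives a fixed point $w_n$, which vanishes on $\partial\Omega$. Then $u_n=h-w_n\in C^1(\Omega)$ solves \eqref{P} with $g_n$ in place of $g$. In particular $\Delta u_n=g_n(|\nabla u_n|)<g(|\nabla u_n|)$. Since $g_n\geq-\frac1n$, we also have $u_n\leq h+\xi/n\leq h+1$ for large $n$.\smallskip

\noindent{\it Step 2: Existence and maximality.} Let $v$ be either $0$ or any solution of \eqref{P}. By \eqref{reg} and (L1), $v\in C^1(\Omega)$, $\Delta v=g(|\nabla v|)$ and $v\leq h$. Hence $v-u_n\leq w_n$, which tends to $0$ at $\partial\Omega$. Lemma \ref{comp} gives
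$$v\leq u_n\qquad\text{in }\Omega.$$
The choice $v=0$ shows that Proposition \ref{compact} applies with $\mu_n=\mu$. So a subsequence of $\{u_n\}$ converges to a solution $\overline u_\mu\geq0$, and $v\leq\overline u_\mu$ for every solution $v$.\smallskip

\noindent{\it Step 3: Positivity.} If $\mu\neq0$, then \eqref{weak} with $\zeta=\xi$ shows that $0$ is not a solution. If $g$ is locally Lipschitz, any solution $u$ satisfies $\Delta u=b\cdot\nabla u$, where $b=g(|\nabla u|)|\nabla u|^{-2}\nabla u$ (with $b=0$ where $\nabla u=0$) is locally bounded. By the strong maximum principle for $W^{2,N}_{loc}$ solutions \cite[Theorem 9.6]{GT}, $u$ cannot attain its infimum in $\Omega$ unless it is constant. Thus $\overline u_\mu>0$ when $\mu\neq0$.
\end{proof}

\noindent{\it Remark.} Continuity of $g$ is not enough for strict positivity. Take $\Omega=B_1$, $g(s)=\sqrt s$, $v=(x_1)_+^3/12$ and $\mu=v\,dS$. Then $v$ solves \eqref{P}. For $\eta>0$, the function $w=v+\eta(1+x_1)$ is a strict supersolution with $w\geq\PP[\mu]$ on $\partial\Omega$. By Lemma \ref{comp}, $\overline u_\mu\leq w$. Letting $\eta\to0$ gives $\overline u_\mu=v$, which vanishes on half of the ball.

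\appendix
\section{Appendix: The sign of solutions}

We prove Proposition \ref{sign} by cutting $u$ at a level, as in the usual proof of the weak maximum principle \cite[Theorem 8.1]{GT}. Kato's inequality and gradient bounds for subsolutions are also the tools of \cite[Theorem D]{GN}. We need two more classical facts. If $w,\Delta w\in L^1_{loc}$, then $\Delta w_+\geq\chi_{\{w>0\}}\Delta w$ \cite{K}. A subharmonic function lying below a Green potential is nonpositive \cite[Chapter 4]{AG}.

\begin{proof}[Proof of Proposition \ref{sign}]
Let $u$ be a solution and $f=g(|\nabla u|)$. For small $\delta>0$ put
$$k=\max_{\Omega\setminus\Omega_\delta}(-u)_+,\qquad z=(-u-k)_+,\qquad F=f\chi_{\{z>0\}},\qquad m=\norm F_{L^1_d}<\infty.$$
Then $F$ vanishes outside $\Omega_\delta$, $F=g(|\nabla z|)$ a.e., and $-\Delta z\leq F$ by Kato's inequality. The function $z-\GG[F]$ is subharmonic and lies below $(-u)_+\leq\GG[f]$. Hence $z\leq\GG[F]$.

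For $x\in\Omega_t$ and $r=d(x)/4$, rescaling \eqref{int1} gives
$$r\int_{B_r(x)}|\nabla z|\,dy\leq c\int_{B_{2r}(x)}(z+r^2F)\,dy.$$
Choose a Whitney cover of $\Omega_t$ by such balls $B_r(x)$, so that the doubled balls have overlap bounded in terms of $N$. Summing and using Lemma \ref{strip}, we get
$$\int_{\Omega_t}|\nabla z|\,d(x)dx\leq c\int_{\Omega_{2t}}\big(z+F\,d(x)^2\big)dx\leq cmt\qquad\forall t>0.$$
Also $|\nabla z|\leq Kd^{-N}$ by \eqref{reg}, with $K$ independent of $\delta$. Let $L_\lambda$ be the Lipschitz constant of $g$ on $[0,\lambda]$. Lemma \ref{tail} with $\phi=|\nabla z|$ gives
$$m=\int_{\Omega_\delta}g(|\nabla z|)\,d(x)dx\leq c\big(L_\lambda\delta+K^{\frac1N}\varepsilon(\lambda)\big)m.$$
Taking $\lambda$ large and then $\delta$ small forces $m=0$. So $z=0$, that is, $u\geq-k$ in $\Omega$. If $k>0$, then $u$ attains its infimum $-k$ in $\Omega$, and $u\equiv-k$ by Step 3 above. But then $f=0$ and $u=\PP[\mu]\geq0$, a contradiction. Hence $k=0$ and $u\geq0$.
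\end{proof}

\end{document}
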